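\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Am}{\mathbb A}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Large operator algebras with small irredundant sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E35, 46L05, 20F06, 20F67}

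\begin{abstract}
Hida and Koszmider asked whether the density $d(\A)$ of a C*-algebra, or at least of a C*-algebra of type I, is always at most $2^{irr(\A)}$, where $irr(\A)$ is the supremum of the cardinalities of its irredundant subsets.

We prove the inequality for infinite dimensional algebras of type I and show that it can fail in general. It is consistent with the generalized continuum hypothesis that for every $n\in\N$ there is a simple exact C*-algebra of density $\omega_n$ with no uncountable irredundant set. The examples are reduced C*-algebras of groups obtained by small cancellation along a Cohen real. It follows, relative to a measurable cardinal, that ZFC does not decide whether every C*-algebra of density bigger than the continuum has an uncountable irredundant set.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}[\cite{HK}]
A set $\mathcal X$ of elements of a C*-algebra $\A$ is irredundant if the removal of any one element from $\mathcal X$ makes the generated C*-subalgebra smaller. The supremum of the cardinalities of such sets is denoted by $irr(\A)$, and the norm density of $\A$ by $d(\A)$.
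\end{definition}

One always has $irr(\A)\leq d(\A)$. This paper is about how far apart the two cardinals can be.

They can consistently differ. The Boolean algebras of Rubin (\cite{rubin}) and Kunen led to nonseparable commutative C*-algebras of countable irredundance, and Hida and Koszmider built a fully noncommutative scattered example from $\diamondsuit$. We refer to \cite{HK} for the history, and to \cite{stevo, hida2} for the effect of forcing axioms. These examples have density $\omega_1$. The biggest example we know of in the literature is the commutative one of Brech and Koszmider (\cite{BK}), of density $\omega_2=2^\omega$.

None of them exceeds the continuum, and in these classes none can. McKenzie proved that a maximal irredundant set of a Boolean algebra generates a dense subalgebra (see \cite{koppelberg}). Related arguments give $d(\A)\leq 2^{irr(\A)}$ for infinite dimensional $\A$ which is commutative (\cite{DJ, hida}) or scattered (Theorem 3.18 of \cite{HK}). This suggested a noncommutative McKenzie theorem.

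\begin{question}[Question 1.8 of \cite{HK}]\label{q}$ $
\begin{enumerate}
\item Does $d(\A)\leq 2^{irr(\A)}$ hold for all C*-algebras, or for all those of type I?
\item Can C*-algebras without uncountable irredundant sets have arbitrarily big densities?
\end{enumerate}
\end{question}

Our main result shows that there is no such theorem in ZFC, even if the exponential is iterated finitely many times.

\begin{theorem}\label{intro-main}
It is consistent with {\rm GCH} that for every $n\in\N$ there is a simple, unital, exact C*-algebra with a unique tracial state which has density $\omega_n$ and no uncountable irredundant set.
\end{theorem}
\begin{proof}
Add one Cohen real to the constructible universe, which preserves cardinals and GCH. Then apply Theorems \ref{notaro} and \ref{main}.
\end{proof}

On the other hand, the inequality does hold in the smaller class mentioned in the question.

\begin{theorem}\label{intro-typeI}
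If $\A$ is an infinite dimensional C*-algebra of type I, then $d(\A)\leq 2^{irr(\A)}$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{typeI}.
\end{proof}

Some additional hypothesis is needed to get an example beyond the continuum:

\begin{corollary}
If a measurable cardinal is consistent, then {\rm ZFC} does not decide whether every C*-algebra of density bigger than $2^\omega$ has an uncountable irredundant set.
\end{corollary}
\begin{proof}
Apply Theorem \ref{intro-main} for $n=2$ and Proposition \ref{measurable}.
\end{proof}

The algebras of Theorem \ref{intro-main} have the form $C^*_r(G)$. Big groups without uncountable irredundant subsets are known. The first was Shelah's J\'onsson group (\cite{shelah}, see also \cite{PR}). Bigger ones come from Obraztsov's embedding theorem (\cite{obraztsov}), which Corson and Shelah combined with the combinatorics of free subsets (\cite{CS}). We borrow from these papers the plan of imposing long relations which express prescribed elements by given ones.

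Knowing the subgroups of $G$ is not enough for us, since a subalgebra of $C^*_r(G)$ need not contain any group element. We start from an arbitrary uncountable family of operators and multiply its members in the order dictated by a relation. In the weak limit only the terms which use that relation survive. This puts a compressed copy of a fixed separable algebra $\B$ into the algebra generated by the family. We then show that no uncountable family of matrices over $C^*_r(G)$ is irredundant over $\B$, and that the compression loses arbitrarily little.

The group is built by a nested form of graphical small cancellation, in the spirit of \cite{gruber} and of the graded presentations of \cite{wise}. The weak limits are a form of Powers' averaging (\cite{powers}, cf.\ \cite{OO}). The estimate for the compression adapts the proof that property A excludes noncompact ghost operators (\cite{roe}). The only combinatorial input besides the Cohen real is a big semilattice of finite breadth, supplied by Wehrung and Notaro (\cite{wehrung, notaro}).

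Our method stops below $\omega_\omega$. So for part (2) of Question \ref{q} we get only that no $\omega_n$ is a provable bound, while a measurable cardinal is a bound. The following remains open.

\begin{question}
Is it consistent that there are C*-algebras of countable irredundance and of every density? Can one of density bigger than $2^\omega$ be nuclear?
\end{question}

Section 2 reviews hyperbolic groups and introduces the closure operator that we use. Section 3 contains the upper bounds. The group is constructed in Section 4, and two estimates in its reduced algebra are proved in Section 5. In Section 6 we choose the relations generically and prove the main theorem.

Our terminology follows \cite{BO, BH, LS}. Ideals and subalgebras are norm closed unless we speak of $*$-algebras. We regard $G\subseteq\C[G]\subseteq C^*_r(G)\subseteq\ell_2(G)$, write $\hat x(g)$ for the Fourier coefficients and put $\tau(x)=\hat x(1)$. For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace norm and the Hilbert--Schmidt norm. Weak convergence refers to the weak topology of a Banach space. A family of sets is a $\Delta$-system with root $R$ if any two of its members intersect in $R$.

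\section{Preliminaries}

\subsection{Hyperbolic groups}

A word is a $k$-local geodesic if its subwords of length at most $k$ are geodesic. A subgroup $\Gamma_0\subseteq\Gamma$ is malnormal if $\Gamma_0\cap g\Gamma_0g^{-1}=\{1\}$ for $g\notin\Gamma_0$. Then $(a,a')\mapsto aga'$ is injective on $\Gamma_0\times\Gamma_0$ for such $g$. We use the following standard facts. See \cite{BH} for the geometry behind the first two, \cite{BF} for the third and Chapter 5 of \cite{BO} for the last.

\begin{enumerate}
\item[(H1)] In a hyperbolic group the $k$-local geodesics, for all large $k$, are quasi-geodesics with constants independent of $k$. A finitely generated group is hyperbolic if for some $k$ no nonempty $k$-local geodesic word represents $1$.
\item[(H2)] Let $\Gamma_0$ be quasi-convex and malnormal in a hyperbolic group. For each $r$ the intersections of the $r$-neighbourhoods of two distinct cosets of $\Gamma_0$ have uniformly bounded diameters. As quadrilaterals are thin, for $g\notin\Gamma_0$ there is $D\geq1$ such that, for large $k$, every $k$-local geodesic from $\Gamma_0$ to $g\Gamma_0$ passes within $D$ of $1$. We call $D$ a \emph{bridge constant} for $g$.
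\item[(H3)] The free product of finitely many hyperbolic groups, amalgamated over a subgroup which is quasi-convex and malnormal in each of them, is hyperbolic.
\item[(H4)] Hyperbolic groups are exact. So for all $\rho,\eta>0$ there is a positive definite kernel $\kappa$ of finite propagation with $\kappa(y,y)=1$ and with $|\kappa(y,y')-1|<\eta$ whenever $d(y,y')\leq\rho$.
\end{enumerate}

\subsection{Closed sets}

A join-semilattice has breadth at most $n$ if the join of any nonempty finite set is the join of at most $n$ of its elements.

\begin{theorem}[\cite{notaro}; \cite{wehrung} for $n=2$]\label{notaro}
Assume $V=L$. For every $n\in\N$ there is a join-semilattice of cardinality $\omega_n$ and breadth $n+1$ whose principal ideals are finite.
\end{theorem}

Fix an infinite join-semilattice $S$ of finite breadth $n_0$ whose principal ideals are finite. Let $C=\N\times\N$ be disjoint from $S$. Order $C$ in type $\omega$ so that each column $\{i\}\times\N$ keeps its natural order, and let $C_m$ consist of the first $m$ elements. Extend the order to a linear order of $\Lambda=C\cup S$ in which $C$ comes first. The elements of $\Lambda$ are called \emph{letters}.

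\begin{definition}
A set $P\subseteq\Lambda$ is closed if it is finite and
\begin{enumerate}
\item $P\cap S$ is empty or a principal ideal of the semilattice,
\item $C_{|P\cap S|}\subseteq P$,
\item if $(i,m),(i,m')\in P$ and $j\leq m<m'$, then $(i,j)\in P$.
\end{enumerate}
An isomorphism of closed sets is an increasing bijection which preserves, in both directions, membership in $C$ and closedness of subsets.
\end{definition}

Every finite $Y\subseteq\Lambda$ lies in a least closed set $\cl(Y)$. The sets $C_m$, and the singletons of elements of $C$, are closed. There are countably many isomorphism types of closed sets. Among any $n_0+1$ letters of $S$ one is in the closure of the others.

\begin{definition}
A $\Delta$-system $Q_1,\dots,Q_N$ of closed sets with root $R$ is $k$-spread if
\begin{enumerate}
\item whenever $Y\subseteq\bigcup_iQ_i$ and $|\cl(Y)|\leq k$, the set $\cl(Y)$ meets $Q_i\setminus R$ only if $Y$ does,
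\item every closed set which meets all the sets $Q_i\setminus R$ has more than $k$ elements.
\end{enumerate}
\end{definition}

\begin{lemma}\label{spread}
Let $(Q_a)_{a\in\N}$ be a $\Delta$-system of closed sets of the same size, with root $R$ and with $Q_a\setminus R\subseteq S$. For every $N>n_0$ and every $k$, some $N$ of its members are $k$-spread.
\end{lemma}
\begin{proof}
For a set $s$ of at most $k$ indices, let $F(s)$ consist of all $a$ such that $Q_a\setminus R$ meets $\cl(Y)$ for some $Y\subseteq R\cup\bigcup_{a'\in s}Q_{a'}$ with $|\cl(Y)|\leq k$. The sizes of the sets $F(s)$ are bounded. Colour each set of at most $k+1$ indices by the positions of those members which belong to $F$ of the remaining ones. By the boundedness, all colours are empty on an infinite homogeneous set. This gives (1). Then (2) follows, because one of any $N$ letters of $S$ is in the closure of the others.
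\end{proof}

\section{Upper bounds for the density}

\begin{proposition}\label{typeI}
An infinite dimensional C*-algebra $\A$ of type I has a faithful representation on a Hilbert space of dimension at most $irr(\A)$.
\end{proposition}
\begin{proof}
Put $\kappa=irr(\A)$. Orthogonal families of nonzero positive elements are irredundant, and $\kappa$ is infinite (Proposition 3.12 of \cite{HK}). Take a maximal family $(a_i)$ of nonzero positive elements which generate pairwise orthogonal ideals $\I_i$ and for which $\overline{a_i\A a_i}\cong C_0(X_i)$ is commutative. It has at most $\kappa$ members. Every nonzero ideal of $\A$ contains such an element (Section 6.1 of \cite{pedersen}), so $\bigoplus_i\I_i$ is essential.

Unitization does not change infinite irredundance (Lemma 3.1 of \cite{HK}). So Hida's theorem, in the form of Corollary 3.11 of \cite{HK}, shows that each $X_i$ has a dense subset of size at most $\kappa$. Extend the evaluations at these points to pure states of $\A$. The sum of their GNS representations is faithful on each $\overline{a_i\A a_i}$, hence on each $\I_i$, hence on $\A$.

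In each of these irreducible representations some $a_i$ has rank one, so the image contains all compact operators. Preimages of orthogonal rank one projections form an irredundant set. Hence each representation has dimension at most $\kappa$.
\end{proof}

The next proposition is the usual argument with free sets.

\begin{proposition}\label{measurable}
Let $\lambda$ be measurable. In every c.c.c.\ extension, each C*-algebra of density at least $\lambda$ has an uncountable irredundant set. This includes the ground model, and the extension by $\lambda$ Cohen reals, where $\lambda=2^\omega$.
\end{proposition}
\begin{proof}
There is an $\varepsilon$-separated family $(x_\xi)_{\xi<\lambda}$ for some $\varepsilon>0$. For finite $s\subseteq\lambda$ only countably many $x_\xi$ are within $\varepsilon/3$ of the separable algebra generated by $\{x_\zeta:\zeta\in s\}$. By the c.c.c.\ their indices are among $F_0(s),F_1(s),\dots$ for a ground model sequence of functions $F_j$. Take an uncountable set $X$ of order indiscernibles for these functions. If $s\subseteq X$, then $F_j(s)\notin X\setminus s$. Otherwise, after spreading $s$ out, indiscernibility would give two values of $F_j(s)$. So $\{x_\xi:\xi\in X\}$ is irredundant.
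\end{proof}

\section{The system of finitely generated groups}

We will attach to each closed set $P$ a group $G_P$ generated by $P$. Its Cayley graph is denoted by $X_P$. This section and the next one use no forcing.

\subsection{Notation}

The edges of our graphs are labelled by letters so that a word can be read from a given vertex along at most one path. Morphisms of graphs preserve labels.

Suppose that $(Q_a)$ is a $\Delta$-system of closed sets with root $R$ and that $G_R$ embeds in each $G_{Q_a}$. Let $\Am$ be the free product of the groups $G_{Q_a}$ amalgamated over $G_R$. Let $k_l\in G_{Q_{a(l)}}\setminus G_R$, where $a(l)\neq a(l+1)$. The \emph{chain} with \emph{syllables} $k_1,k_2,\dots$ is the union of the subgraphs $k_1\cdots k_{l-1}X_{Q_{a(l)}}$ of the Cayley graph of $\Am$. Two-sided infinite chains are defined in the same way. We use the following terms.

\begin{itemize}
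\item The sets $Q_a$ are the \emph{blocks}. The subgraph $k_1\cdots k_{l-1}X_{Q_{a(l)}}$ is the $l$-th \emph{link}, and $k_1\cdots k_{l-1}$ is its \emph{base vertex}.
\item The cosets $J_l=k_1\cdots k_lG_R$ are the \emph{joints}. A \emph{crossing} of a link is a path in it between its two joints. A crossing uses a letter of the block outside $R$.
\item The vertices of $J_l$ have \emph{position} $l$, and the vertices of the $l$-th link outside its joints have position $l-1/2$. The \emph{span} of a path is the difference between its greatest and least positions. A path of span at least $m+1$ crosses at least $m$ consecutive links.
\item A path is \emph{monotone} if it never returns to a joint after leaving it. It is then a concatenation of paths in consecutive links, all but the first and the last being crossings.
\end{itemize}

Let $N\geq5$ be odd. The \emph{windows} are the two permutations
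$$u=(1,2,\dots,N),\qquad v=(2,4,\dots,2N)\pmod N$$
of $\{1,\dots,N\}$. A \emph{pattern} is a sequence
$$\pi=u^{m_1}v^{m_2}\cdots u^{m_{2k-1}}v^{m_{2k}},$$
where $k\geq2$ and $m_1<\dots<m_{2k}\leq2m_1$ are even. The displayed powers are its \emph{runs}. We write $L$ for its length and put $\ell=20m_1N$. Note that $L\geq k\ell/10$. We will use the following rigidity.

\begin{enumerate}
\item[(P)] A stretch of $8m_1N$ terms of the cyclic sequence $\pi$ occurs at only one place and in only one direction, even if the symbols are renamed.
\end{enumerate}

Indeed, the places $l$ with $\pi(l)\neq\pi(l+N)$ form one interval at the end of each run. The stretch displays three consecutive such intervals, and so two consecutive exponents.

\subsection{The definition of the groups}

\begin{definition}
A relator $e$ on a closed set $P=P_e$ consists of
\begin{enumerate}
\item a $\Delta$-system $P_1,\dots,P_N$ of closed sets with root $R_0\neq P_i$ such that $P=\cl(P_1\cup\dots\cup P_N)$, and a pattern $\pi$ for this $N$,
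\item words $w_i$ in the letters of $P_i$,
\item a word $h$ in the letters of $P$ such that the closure $P_0$ of $R_0$ together with the letters of $h$ satisfies $P_0\cap P_i=R_0$ for $1\leq i\leq N$.
\end{enumerate}
Its relation is
$$w_{\pi(1)}w_{\pi(2)}^{-1}w_{\pi(3)}w_{\pi(4)}^{-1}\cdots w_{\pi(L)}^{-1}=h.$$
\end{definition}

Fix a function $\Phi$ which assigns to each closed set either one relator on it or nothing, and which commutes with isomorphisms of closed sets. The following notions are defined together, by recursion on $|P|$.

A relator $e$ on $P$ is \emph{admissible} if all proper closed subsets of $P$ are good and
\begin{enumerate}
\item[(A1)] no element of $G_{R_0}w_iG_{R_0}$ lies in $G_Q$ for a closed $Q\subsetneq P_i$, and $h$ is geodesic in $G_{P_0}$,
\item[(A2)] $m_1\geq100N(2d+1)^{2D}$ and $L\geq100N(\mu+D)\ell$.
\end{enumerate}
Here $d=\max_{0\leq i\leq N}|P_i|$ and $\mu=|h|+\max_i|w_i|$. The number $D$ is the least integer which is a bridge constant over $G_{R_0}$ for all $w_i^{\pm1}$ in $G_{P_i}$ and, if $P_0\neq R_0$, for $h^{-1}$ in $G_{P_0}$. The admissible relators assigned by $\Phi$ are called \emph{active}.

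For an active $e$ consider $r=w_{\pi(1)}\cdots w_{\pi(L)}^{-1}h^{-1}$ in the amalgam of the groups $G_{P_i}$. We treat $h^{-1}$ as a part of the last syllable if $P_0=R_0$, and as one more syllable otherwise. Let $\widetilde\Gamma_e$ be the two-sided chain which repeats these syllables periodically, and let $\Gamma_e$ be its quotient by the translation $r$. The span of a path in $\Gamma_e$ is the span of its lift. Such a path is \emph{wide} if its span is at least $\ell$. A word is \emph{long} if it is read along a path of span at least $L-10\ell$ in $\Gamma_e$ for some active $e$. The numbers $N,L,\ell$ always refer to the relator at hand.

The group $G_P$ is presented by the generators $P$ and the relations of the active relators on the closed subsets of $P$. We call $P$ \emph{good} if
\begin{enumerate}
\item[(G1)] for closed $R\subseteq P$ the group $G_R$ embeds in $G_P$ as a malnormal subgroup,
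\item[(G2)] geodesic words have no long subwords, and a reduced word without long subwords which represents an element of $G_R$ has all its letters in $R$,
\item[(G3)] $G_P$ is hyperbolic.
\end{enumerate}

By (G2) the subgroups $G_R$ are convex, so the bridge constants in (A2) exist. Isomorphisms of closed sets induce isomorphisms of the groups. Closed paths in $\Gamma_e$ represent $1$ in $G_{P_e}$. We record two immediate facts.
\begin{enumerate}
\item[(F1)] If a path in $\Gamma_e$ crosses the links of a whole window, in particular if its span is at least $2N+1$, then the closure of its letters is $P_e$. This follows from (A1).
\item[(F2)] In a chain with good blocks, a reduced path which has no long subword inside one link is monotone. Indeed, a shortest excursion from a joint would lie in one link, and by (G2) it would not leave the joint.
\end{enumerate}
By (F1), whether a word in $P$ is long depends only on the relators on closed subsets of $P$. So the recursion is legitimate.

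\subsection{Overlap lemmas}

In this subsection and the next two, all relators are active.

\begin{lemma}\label{shortcut}
A path of span at least $L-10\ell$ in $\Gamma_e$ is not a shortest path in $\Gamma_e$ between its ends.
\end{lemma}
\begin{proof}
Suppose it is. It crosses $L-10\ell-1$ consecutive links along geodesics. So it passes within $D$ of the base vertices of the first and the last of them. Between these two points it has length at least $L-10\ell-3$. Going the other way round $\Gamma_e$ costs at most $2D+\mu(10\ell+3)$, which is less by (A2).
\end{proof}

\begin{lemma}\label{overlap}
Let $\Sigma$ be a chain with good blocks. Suppose that a word is read along a wide path in $\Gamma_e$ and along a path in $\Sigma$.
\begin{enumerate}
\item If $P_e$ is contained in a block of $\Sigma$, then the second path lies in one link whose block contains $P_e$.
\item Otherwise some path in $\Sigma$ with letters in $P_e$ crosses more than $20$ times as many links as it has distinct letters. In particular it crosses more than $20$ links with the same block.
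\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $P_e$ lies in the root, any link containing a vertex of the path will do. Otherwise, by (F1), the path uses a letter of that block outside the root. So it enters a link with that block, and it cannot leave it.

(2) We use induction on $|P_e|$. Lift the first path to $\widetilde\Gamma_e$ and pass to a subpath whose ends differ in position by at least $\ell$. Let $\gamma$ be a shortest word which is read between these ends and also between the corresponding vertices of $\Sigma$.

Suppose that a subword $\sigma$ of $\gamma$ lies in one link of $\Sigma$ and is long because of a relator $e'$. Then $P_{e'}\subsetneq P_e$ by (F1). Conclusion (2) for $e'$ and $\widetilde\Gamma_e$ would give a path with letters in $P_{e'}$ crossing a whole window, contrary to (F1). So by the inductive hypothesis and (1), $\sigma$ lies in one link of $\widetilde\Gamma_e$ whose block contains $P_{e'}$. Now Lemma \ref{shortcut} shortens $\sigma$ in both graphs, a contradiction.

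So $\gamma$ is monotone in $\Sigma$ by (F2). By (F1), each part of $\gamma$ inside one link of $\Sigma$ has span less than $2N+1$ in $\widetilde\Gamma_e$. Hence $\gamma$ crosses at least $\ell/(2N+1)-2>20(N+1)d$ links of $\Sigma$, and it has at most $(N+1)d$ distinct letters.
\end{proof}

\begin{definition}
A graph $Z$ is convex if, whenever a word is read along a wide path in some $\Gamma_e$ from a vertex $p$ and along a path in $Z$ from a vertex $z$, there is a morphism $\Gamma_e\to Z$ sending $p$ to $z$.
\end{definition}

\begin{lemma}\label{convex-graphs}
The graphs $X_P$ and $\Gamma_e$ are convex. A word read along a wide path in $\Gamma_e$ is read along no other path in $\Gamma_e$.
\end{lemma}
\begin{proof}
For $X_P$ use (F1). Suppose that the label of a wide path in $\Gamma_{e'}$ is read in $\Gamma_e$, where $e'\neq e$. A closed set carries at most one relator, so $P_{e'}\subsetneq P_e$. As in the last proof, the word lies in one link whose block contains $P_{e'}$, and $\Gamma_{e'}$ maps into that link.

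It remains to prove the last statement. Given two such paths, choose $\gamma$ as in the last proof, with $\Sigma=\widetilde\Gamma_e$. The same argument shows that $\gamma$ is monotone in both placements. Its letters outside $R_0$ determine the sequence of blocks which it crosses. By (P), applied to a stretch avoiding $P_0$, both placements cross the same links of $\Gamma_e$ in the same direction. By malnormality, two crossings of a link with the same label and direction start at the same vertex. So the placements coincide.
\end{proof}

\subsection{Convexity}

Let $G$ be presented by the generators $\Lambda$ and the relations of all active relators.

\begin{lemma}\label{greendlinger}
A nonempty reduced word which represents $1$ in $G$ has a subword read along a path of span at least $L-3\ell$ in some $\Gamma_e$.
\end{lemma}
\begin{proof}
Write the word in the free group as a product of conjugates of cyclically reduced labels of closed paths in graphs $\Gamma_e$. Choose the product so that the list of the numbers $|P_e|$, in decreasing order, is lexicographically least. Take a corresponding van Kampen diagram.

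No face lifts to a closed path in $\widetilde\Gamma_e$. Otherwise its label would be trivial in the amalgam of the groups $G_{P_i}$, and it could be replaced by faces with smaller $|P_e|$. So the boundary of each face has span at least $L$.

Suppose that an interior arc is wide for an adjacent face, which belongs to $e$. If the face on the other side is a different one and belongs to $e'$, then Lemma \ref{convex-graphs} gives a morphism $\Gamma_e\to\Gamma_{e'}$ matching the two lifts of the arc. Deleting the arc merges the two faces into one face belonging to $e'$. If it is the same face, then the two lifts coincide by Lemma \ref{convex-graphs}. The face, together with the nonempty subdiagram which it encloses, can then be replaced by a single face belonging to $e$. Both cases contradict minimality.

So no interior arc is wide, and an interior face has at least seven arcs. Greendlinger's lemma for such diagrams (Section V.4 of \cite{LS}, Theorem 9.4 of \cite{MW}) gives a face whose boundary consists of a subword of our word and at most three interior arcs.
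\end{proof}

\begin{lemma}\label{convexity}
Let $\delta$ be a path in a convex graph $Z$. Let $\gamma$ be a reduced word without long subwords which is equal in $G$ to the label of $\delta$. Then $\gamma$ is read in $Z$ from the beginning of $\delta$ to its end. In particular, a path in $Z$ whose label represents $1$ is closed.
\end{lemma}
\begin{proof}
We use induction on $|\gamma|$. We may take $\delta$ shortest. Then it is reduced and has no long subwords, by convexity and Lemma \ref{shortcut}. If one of $\gamma,\delta$ is empty, so is the other, by Lemma \ref{greendlinger}. Otherwise it suffices to show that the last letter of $\gamma$ can be read along an edge of $Z$ ending at the end of $\delta$.

This is clear if $\gamma$ and $\delta$ have the same last letter. If not, $\gamma\delta^{-1}$ is reduced and has a subword as in Lemma \ref{greendlinger}. Neither its part in $\gamma$ nor its part in $\delta^{-1}$ is long, so both are wide. Hence $\Gamma_e$ maps into $Z$ along the second part, and this provides the edge.
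\end{proof}

\begin{proposition}\label{good}
Every closed set $P$ is good, and $G_P$ embeds in $G$.
\end{proposition}
\begin{proof}
The embeddings and (G2) follow from Lemma \ref{shortcut} and from Lemma \ref{convexity} applied to the graphs $X_R$.

Suppose that $a'gag^{-1}=1$, where $a,a'\in G_R\setminus\{1\}$ and $g\notin G_R$. We may assume that $g$ is shortest in $G_RgG_R$. Use geodesic words. As $g$ begins and ends outside $R$, the word $a'gag^{-1}$ is reduced. Take a subword $\sigma$ and a relator $e$ as in Lemma \ref{greendlinger}. We have $P_e\not\subseteq R$, since otherwise $\sigma$ would lie within one of the four geodesic words. So the parts of $\sigma$ in $a$ and $a'$ have span less than $2N+1$. Its parts in $g$ and $g^{-1}$ are not long, so both are wide. Thus a terminal segment of $g$ is read in $\Gamma_e$ along two paths, at least one of them wide, which end at the two ends of $a$. The paths coincide by Lemma \ref{convex-graphs}. So $a=1$, a contradiction. This proves (G1).

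For (G3) note that only finitely many relators lie on subsets of $P$. Let $k$ be large and suppose that a nonempty $k$-local geodesic in $G_P$ represents $1$. Take $\sigma$ and $e$ as in Lemma \ref{greendlinger}. The lift of $\sigma$ passes within $D$ of the base vertices of two links which are $L-5\ell$ apart. The subword between these two points is long. It is a $k$-local geodesic in the amalgam of the groups $G_{P_i}$, and it joins points at distance at most $2D+\mu L$ there. By (H3) and (H1) its length is bounded independently of $k$. So for large $k$ it is geodesic in $G_P$, contrary to (G2). Now apply (H1).
\end{proof}

Thus each $g\in G$ has a least closed set $\supp(g)$ whose group contains $g$, namely the closure of the letters of any geodesic word for $g$. Distinct letters are distinct in $G$ by Lemma \ref{greendlinger}. If $H$ is the union of an increasing sequence of closed sets, for example $H=C$, then $G_H$ denotes the union of their groups. It is malnormal as well.

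\begin{lemma}\label{double}
If $R,P$ are closed and $g\in G_P$, then all shortest elements of $G_RgG_R$ lie in $G_{R\cap P}\,g\,G_{R\cap P}$.
\end{lemma}
\begin{proof}
We may assume that $g\notin G_R$ and $R\not\subseteq P$. The chain with the three links $X_R$, $X_P$, $gX_R$ is convex by Lemma \ref{overlap}. So a geodesic word for a shortest element $aga'$ is read in it from $a^{-1}$ to $ga'$. The word begins and ends outside $R$, so both vertices lie in the middle link.
\end{proof}

\begin{lemma}\label{free}
Let $R$ be closed and let $c_1,\dots,c_r\in C\setminus R$ be distinct. Consider a nonempty reduced product in $G_R*\langle c_1\rangle*\dots*\langle c_r\rangle$ with at most four syllables from each $\langle c_i\rangle$. Its value in $G$ is nontrivial, and the support of this value contains the supports of all the syllables.
\end{lemma}
\begin{proof}
The product defines a chain with empty root. A path crossing $M$ links has at least $(M-1)/8$ distinct letters, so the chain is convex by Lemma \ref{overlap}. By Lemma \ref{convexity} a geodesic word for the product is read in the chain, and so it crosses every link.
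\end{proof}

\subsection{Aperiodic chains}

Call a chain \emph{periodic} if there are $z\in\Am$ and $p\geq1$ such that $zJ_l=J_{l+p}$ for $p+2$ consecutive values of $l$.

\begin{lemma}\label{periodic}
A finite chain which is not periodic is convex. So its joints have distinct images in $G/G_R$.
\end{lemma}
\begin{proof}
Suppose that the chain is not convex. Let $\Sigma$ be a subchain which is not convex and has the fewest links. Let $\gamma$ be a shortest word witnessing this, with a relator $e$. Then $P_e$ lies in no block, by Lemma \ref{overlap}(1), and the ends of $\gamma$ realize its span in $\widetilde\Gamma_e$.

The word $\gamma$ has no long subword. Indeed, suppose that $\sigma$ is one, because of $e'$. A proper subword of $\sigma$ is wide, so by minimality $\Gamma_{e'}$ maps into $\Sigma$ along $\sigma$. By Lemma \ref{convex-graphs} and the choice of $\gamma$ we have $e'\neq e$. So $\Gamma_{e'}$ maps into a link of $\widetilde\Gamma_e$, and Lemma \ref{shortcut} shortens $\gamma$.

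Hence $\gamma$ is monotone in $\Sigma$ and in $\widetilde\Gamma_e$. By (F1), no part of it of span at least $2N+1$ in $\widetilde\Gamma_e$ stays in one link of $\Sigma$. It crosses three consecutive runs of $e$. The part $\gamma_0$ crossing the middle run therefore lies in a proper subchain of $\Sigma$, which is convex. By Lemma \ref{convexity} and minimality, $\gamma_0$ crosses the links of $\widetilde\Gamma_e$ along geodesics.

The syllables of the run have period $2N$. In the first link of the $i$-th period choose a vertex $x_i$ of $\gamma_0$ which differs from the base vertex by an element $s_i$ of length at most $D$. There are at most $B=(2d+1)^D$ possibilities for $s_i$. Put $M=10(B^2+1)$. There are $i<i'$ in $\{5,10,\dots,M/2\}$ with $s_i=s_{i'}$ and $s_{i+M}=s_{i'+M}$; the run is long enough for this by (A2). The subwords from $x_i$ to $x_{i+M}$ and from $x_{i'}$ to $x_{i'+M}$ are then equal in $G$. By Lemma \ref{convexity} they are equal in the amalgam $\Am$ of $\Sigma$.

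Regard the points $x_i$ as vertices of $\Sigma$. Some $z\in\Am$ sends $x_i$ to $x_{i'}$ and $x_{i+M}$ to $x_{i'+M}$. Acting on the Bass--Serre tree, it sends the joints strictly between the first pair onto those strictly between the second pair, in order. It shifts their indices by some $p\geq1$, in the direction in which $i$ grows. There are at least $p+2$ of them, since at least ten periods lie between $x_{i'}$ and $x_{i+M}$. So the chain is periodic. The last statement follows from Lemma \ref{convexity}.
\end{proof}

\begin{lemma}\label{sparse}
Each of the following graphs has an orientation with all out-degrees at most $4$.
\begin{enumerate}
\item The bipartite graph on two copies of $G$ which joins $x$ to all $g_mx$. Here $(Q_m)$ is a $\Delta$-system of closed sets with root $R$, and $g_m\in G_{Q_m}\setminus G_R$.
\item The bipartite graph which joins $G_Qx$ to $G_Hx$ for all $x\in G$. Here $Q$ is closed and $H$ is the union of an increasing sequence of closed sets.
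\end{enumerate}
\end{lemma}
\begin{proof}
By compactness it suffices to show that every finite subgraph has a vertex of degree at most $4$. Suppose that a finite subgraph has none. Consider its walks without backtracking which have a fixed beginning. Each has at least four extensions. After taking inverses, each determines a chain, and it is determined by the joints of that chain. In (2) the root is $Q\cap H$, the joints correspond to the edges, and a closed subset of $H$ serves as the second block.

We count as in \cite{rosenfeld}. Let $c_m$ be the number of walks whose chain has $m$ links and is not periodic. Suppose that a chain first becomes periodic at its last link, with shift $p$. By malnormality $z$ is determined by its values at two consecutive joints. So the last $p$ joints are determined by the earlier ones. Hence
$$c_{m+1}\geq4c_m-\sum_{p\geq1}c_{m+1-p},$$
and $c_{m+1}\geq2c_m$ by induction. So there are arbitrarily long such walks. By Lemma \ref{periodic} this is impossible in a finite graph.
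\end{proof}

\subsection{Products along a pattern}

\begin{definition}
Let $Q_1,\dots,Q_N$ be a $\Delta$-system of closed sets with root $R$, and put $Q=\cl(\bigcup_iQ_i)$.
\begin{enumerate}
\item A relator $e$ fits the system if $P_0\subseteq R$ and, for $1\leq i\leq N$, we have $P_i\subseteq Q_i$, $P_i\cap R=R_0$ and $2|P_i|+1<N$.
\item The system isolates such an $e$ if it is $N$-spread, $\Phi$ assigns $e$ to $P_e$, and $\Phi$ assigns nothing to the closed subsets of $Q$ which meet all $Q_i\setminus R$ and are not isomorphic to $P_e$.
\item A copy of $e$ is an isomorphism $\varphi$ of $P_e$ onto a closed set such that $\varphi(w_i)\in G_{Q_i}\setminus G_R$ for all $i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{product}
Suppose that the system isolates an admissible $e$, and that every isomorphism of $P_e$ onto a closed set fixes the letters of $h$ outside $R_0$. Let $Z\subseteq Q$ be closed with $Z\cap Q_i=R$ for all $i$. Let $k_l\in G_{Q_{\pi(l)}}\setminus G_R$ for $1\leq l\leq L$. Then $k_1\cdots k_L\in G_Z$ if and only if there are a copy $\varphi$ and $a_0,\dots,a_L\in G_R$ such that
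\begin{equation}\label{match}
k_l=a_{l-1}\,\varphi(w_{\pi(l)})^{(-1)^{l-1}}a_l^{-1}\qquad(1\leq l\leq L).
\end{equation}
In this case $k_1\cdots k_L=a_0\varphi(h)a_L^{-1}$.
\end{lemma}
\begin{proof}
Sufficiency and the last formula are clear, as $\varphi(h)\in G_R$. For necessity let $\Am$ be the amalgam of $G_Z,G_{Q_1},\dots,G_{Q_N}$ over $G_R$.

\emph{Step 1.} Consider a nonempty chain in $\Am$ whose product is $1$ in $G$. Assume that its sequence of blocks splits into at most four stretches, each being the single term $Z$ or a stretch of a concatenation of permutations of $Q_1,\dots,Q_N$. Let $\gamma$ be a shortest word read in it from $1$ to the product of the syllables. Its subwords inside links are geodesic, so it is monotone.

Let $\sigma$ be a long subword of $\gamma$, because of $e'$; one exists by Lemma \ref{greendlinger}. It does not lie in a link. So by Lemma \ref{overlap}, $P_{e'}$ meets all the sets $Q_i\setminus R$. Hence $e'=\varphi(e)$ for an isomorphism $\varphi$. By (F1), each link holds a part of $\sigma$ of span less than $2N+1$. So by (A2) the chain has more than $7\ell$ links. Moreover $\sigma$ is monotone in $\widetilde\Gamma_{e'}$ by (F2), because the blocks of $e'$ are too small to contain a set isomorphic to $P_e$.

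\emph{Step 2.} Let $z=k_1\cdots k_L\in G_Z$. Apply Step 1 to the chain $\Sigma$ of $y=k_1\cdots k_Lz^{-1}\in\Am$, where $z^{-1}$ is absorbed in $k_L$ if $z\in G_R$. Choose $\sigma$ of span between $L-3\ell$ and $L$. Write $P_i'=\varphi(P_i)$, and let $I_i$ be the set of $j$ such that $P_i'$ meets $Q_j\setminus R$. Put $d_1=\max_{i\geq1}|P_i|$. We show that $|I_i|\leq1$ for $i\geq1$.

A part of $\sigma$ of span at least $L/3$ avoids the link of $P_0'$. It crosses more than $3\ell$ links of $\Sigma$, and so a whole $u$-run and a whole $v$-run of $\Sigma$. Inside such a run a crossing of a $P_i'$-link meets at most $d_1+2$ links of $\Sigma$, since it has at most $d_1$ distinct letters. So both runs contain such crossings for every $i\geq1$. The closure of the letters of a crossing is $P_i'$ by (A1). As the system is $N$-spread, the crossing has letters in $Q_j\setminus R$ exactly for $j\in I_i$.

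Thus $I_i$ consists of at most $d_1$ consecutive terms of a $u$-run, and also of at most $d_1$ consecutive terms of a $v$-run. If $|I_i|\geq2$, the first description gives two elements which differ by $1$ modulo $N$. The second excludes this, as $2d_1+1<N$.

Every $j$ belongs to some $I_i$, since that part of $\sigma$ crosses a $Q_j$-link. So there is a permutation $\nu$ with $I_i=\{\nu(i)\}$. Hence $P_i'\subseteq Q_{\nu(i)}$ and $\varphi(w_i)\notin G_R$. It follows that $\varphi(R_0)\subseteq R$ and $\varphi(h)\in G_R$. So the relation of $e'$ defines a cyclically reduced element $r'$ of $\Am$ with $L$ syllables.

\emph{Step 3.} Write $\gamma=\gamma_1\sigma\gamma_2$, and choose $\rho$ so that $\sigma\rho$ goes once round $\Gamma_{e'}$ in the direction of $\sigma$. By Step 2, $\sigma$ has at least $L-3\ell-2$ syllables in $\Am$. So $\gamma_1\rho^{-1}\gamma_2$ has at most $7\ell$ syllables in $\Am$. Its blocks are as in Step 1, and it is $1$ in $G$. By Step 1 it is $1$ in $\Am$.

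Thus $y$ is conjugate to $r'^{\pm1}$ in $\Am$. By the conjugacy theorem for amalgams (Section IV.2 of \cite{LS}), $z\in G_R$ and $y$ is conjugate by an element of $G_R$ to a cyclic permutation of $r'^{\pm1}$. By (P) the sign is $+$ and the cyclic permutation is trivial, so $\nu$ is the identity. The normal form theorem now gives \eqref{match}.
\end{proof}

\section{Two estimates in the reduced algebra}

From now on $\A=C^*_r(G)$. We write $\A_H=C^*_r(G_H)\subseteq\A$, and $E_H:\A\to\A_H$ for the canonical conditional expectation. Fix letters $\bar c_m\in C$, for $m\in\N$, from pairwise distinct columns.

\begin{lemma}\label{null}
If $(Q_m)_{m\in\N}$ is a $\Delta$-system of closed sets with root $R$ and $g_m\in G_{Q_m}\setminus G_R$, then $g_m\to0$ weakly in $\A$. Consequently $\bar c_mx\bar c_m^{-1}\to\tau(x)1$ weakly for every $x\in\A$.
\end{lemma}
\begin{proof}
By Lemma \ref{sparse}(1), the matrix of a sum of $M$ of the elements $g_m$ is the sum of two $0$-$1$ matrices. One has at most $4$ nonzero entries in each row and at most $M$ in each column, and the other satisfies the transposed condition. So the sum has norm at most $4\sqrt M$, and the first statement follows.

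For the second it suffices to take $x=g\in G\setminus\{1\}$. For large $m$ the set $\supp(g)\cup\{\bar c_m\}$ is closed, and $\bar c_mg\bar c_m^{-1}\notin G_{\supp(g)}$ by Lemma \ref{free}.
\end{proof}

The point of the next lemma is that the coefficient $9$ does not depend on $x$.

\begin{lemma}\label{ghost}
Let $R\subseteq Q$ be closed, $x\in\C[G_Q]$ and $\eta>0$. There is a constant $c$, depending only on $\eta$ and on the isomorphism type of $(Q,R,x)$, with the following property. If $H$ is the union of an increasing sequence of closed sets, $H\cap Q=R$, $f\in\A$ and $a\in\A_H$ is a contraction, then
$$\|fa\|\leq9\|f-x\|+\eta+c\,\|E_H(a^*f^*fa)\|^{1/2}.$$
\end{lemma}
\begin{proof}
First work in $G_Q$ with its right invariant word metric. Let $r$ bound the lengths of the $g$ with $\hat x(g)\neq0$. In each right coset $v$ of $G_R$ choose a point $o(v)$ nearest to $1$. If $d(y,v)\leq r$, then a geodesic from $y$ to $1$ stays uniformly near $v$ until it comes uniformly near $o(v)$. So by (H2) there is $\rho$ such that for each $y$ at most one coset $v$ satisfies both $d(y,v)\leq r$ and $d(y,o(v))>\rho$. Call it $v(y)$ if it exists. Take $\kappa$ from (H4) for $\rho$ and a small $\eta'$, and put
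$$m_0(y,v)=\kappa(y,o(v))+1_{\{v=v(y)\}}\big(1-\kappa(y,o(v))\big).$$
This kernel has Schur multiplier norm at most $3$ and a bounded number of nonzero entries in each row. It is within $\eta'$ of $1$ when $d(y,v)\leq r$. Transport it by a right translation to each right coset of $G_Q$ in $G$.

Now orient the graph of Lemma \ref{sparse}(2). For $y\in G$ and a right coset $v$ of $G_H$ put
$$m(y,v)=\begin{cases}
1&\text{if there is an edge from $G_Qy$ to $v$,}\\
m_0(y,v\cap G_Qy)&\text{if there is an edge from $v$ to $G_Qy$,}\\
0&\text{otherwise.}
\end{cases}$$
The first case contributes a $0$-$1$ matrix with at most four ones in each row, which has Schur norm at most $2$. In the second case each row meets one copy of $m_0$ and each column meets at most four, so the Schur norm is at most $6$. The number of nonzero entries in a row of $m$ is at most some $c_1$ which depends only on $m_0$.

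Let $p_y$ and $p_v$ be the coordinate projections of $\ell_2(G)$, and put $M(T)=\sum_{y,v}m(y,v)p_yTp_v$. Then $\|M\|\leq8$. We have $M(Ta)=M(T)a$, as $a$ commutes with each $p_v$. Also $\|M(x)-x\|\leq\eta'\sum_g|\hat x(g)|\leq\eta$ for small $\eta'$. Hence
$$\|fa-M(fa)\|\leq9\|f-x\|+\eta.$$
Finally $\|fap_v\|^2=\|E_H(a^*f^*fa)\|$ for each $v$. The Cauchy--Schwarz inequality in each row gives
$$\|M(fa)\xi\|^2\leq64c_1\sum_v\|fap_v\xi\|^2\leq64c_1\|E_H(a^*f^*fa)\|\,\|\xi\|^2.\qedhere$$
\end{proof}

\section{An operator algebra along a Cohen real}

Assume now that $S$ and the order of $\Lambda$ belong to a ground model $V$. There are countably many types of closed sets, and countably many choices for $\Phi$ at each type. We let a Cohen real over $V$ make these choices, and we work in the extension. As the forcing is countable, every uncountable set of elements of $V$ has an uncountable subset in $V$.

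\begin{lemma}\label{generic}
Let $\mathcal S\in V$ be a set of pairs, each consisting of a $\Delta$-system $Q_1,\dots,Q_N$ and a relator which fits it, with $N$ fixed. Suppose that $\mathcal S$ contains $k$-spread systems for every $k$. Then for every $k$ it contains a $k$-spread system which isolates its relator.
\end{lemma}
\begin{proof}
A condition decides $\Phi$ at finitely many types. Take a $k'$-spread member of $\mathcal S$, where $k'$ exceeds $k$, $N$ and the sizes of these types. The types of the closed sets meeting all $Q_i\setminus R$, including that of $P_e$, are undecided. So an extension of the condition forces the system to isolate $e$.
\end{proof}

\subsection{Subalgebras containing a fixed separable algebra}

Put $\B=\A_C$. In this subsection $q\geq1$, and $\D$ is a subalgebra of $M_q\otimes\A$ containing $1\otimes\B$. The Fourier coefficients now lie in $M_q$.

The \emph{type} $\theta$ of $g_0\in G$ is the set of all $g=\varphi(g_0)$, where $\varphi$ is an isomorphism of $\supp(g_0)$ onto a closed set. The element $g$ determines $\varphi$, and $\supp(g)$ determines $g$. For $h\in G_{\supp(g_0)}$ we write $h_g=\varphi(h)$. For a summable $Y:\theta\to M_q$ we put
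$$Y[h]=\sum_{g\in\theta}Y(g)\otimes h_g.$$
In particular $Y[g_0]=\sum_gY(g)\otimes g$. Products and adjoints of such functions are taken pointwise.

\begin{lemma}\label{transfer}
For $g_0$ and $h$ as above there are arbitrarily large even $L$ with the following property. If $y_1,\dots,y_L\in\D$ and $Y_l=\hat y_l|\theta$, then $(Y_1Y_2^*Y_3\cdots Y_L^*)[h]\in\D$.
\end{lemma}
\begin{proof}
Put $R_0=\supp(g_0)$ and fix an odd $N>2|R_0|+3$. Call a column far from a closed set $R$ if it comes after all of $R\cap C$ in the order. Let $c_1<\dots<c_N$ lie in one column far from $R_0$. Consider the relator with
$$P_j=R_0\cup\{c_j\},\qquad w_j=c_jg_0c_j$$
and with a geodesic word for $h$. Condition (A1) holds by Lemma \ref{free}. There are arbitrarily long patterns satisfying (A2), and they do not depend on the letters $c_j$. Fix one.

Let $y_l'\in M_q\otimes\C[G_R]$ approximate $y_l$, where $R\supseteq R_0$ is closed. Take $c_j=(i,n_j)$ in a column far from $R$, and $Q_j=R\cup\{c_j\}$. A closed set containing two of the letters $c_j$ has more than $n_1$ elements, so the system is $n_1$-spread. By Lemma \ref{generic} we can choose $n_1<\dots<n_N$ so that it isolates the relator. By isomorphism the same holds in every column $i$ far from $R$. The corresponding sets $Q=R\cup\cl\{c_1,\dots,c_N\}$ form a $\Delta$-system with root $R$.

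Put $x_l=c_{\pi(l)}y_l'c_{\pi(l)}$. By Lemma \ref{null}, the part of $x_1x_2^*\cdots x_L^*$ supported outside $G_R$ tends weakly to $0$ as $i\to\infty$. We compute the remaining part by Lemma \ref{product} with $Z=R$. A copy maps $R_0$ into $R$ and so fixes each $c_j$. Conversely, each isomorphism of $R_0$ onto a closed subset of $R$ extends to a copy. So the copies correspond to the elements $g\in\theta\cap G_R$. By Lemma \ref{free}, an equality $c_jg'c_j=ac_jgc_ja'$ with $a,a',g'\in G_R$ forces $a=a'=1$ and $g'=g$. So the remaining part is $(Y_1'Y_2'^*\cdots Y_L'^*)[h]$, where $Y_l'=\hat y_l'|\theta$.

Its distance from $\D$ tends to $0$ as $y_l'\to y_l$, because the distance from $\D$ is weakly lower semicontinuous. It also converges to the required element, because $Y_l'\to Y_l$ in $\ell_2$.
\end{proof}

Let $V_\theta(\D)$ be the set of finitely supported $Y:\theta\to M_q$ such that $Y[h]\in\D$ for all $h\in G_{\supp(g_0)}$.

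\begin{lemma}\label{structure}$ $
\begin{enumerate}
\item $V_\theta(\D)$ is a $*$-algebra.
\item If $y\in\D$, then $\hat y|\theta$ is an $\ell_2$-limit of elements of $V_\theta(\D)$. It belongs to $V_\theta(\D)$ if it is finitely supported.
\item $\D$ is the closed span of the elements $\sum_gY(g)\otimes g$ for $Y\in V_\theta(\D)$ and all types $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $V_\theta=V_\theta(\D)$. Let $y\in\D$, $Y=\hat y|\theta$ and $YY^*=\sum_j\lambda_je_j$, where $\lambda_1>\lambda_2>\dots>0$ and the $e_j$ are finitely supported orthogonal projections. By Lemma \ref{transfer}, $\sum_j\lambda_j^{L/2}e_j[h]\in\D$ for arbitrarily large $L$. Dividing by $\lambda_1^{L/2}$ and passing to the limit gives $e_1[h]\in\D$. By induction all $e_j$ lie in $V_\theta$. Using $y^*$ and $g_0^{-1}$ we get the same for the spectral projections $e_j'$ of $Y^*Y$.

Let $e'=e_1'+\dots+e_j'$. Lemma \ref{transfer} for $Y,e',\dots,e'$ gives $Ye'\in V_\theta$. This proves (2). If $Y,Y'\in V_\theta$ and $e$ is the range projection of $Y'$, then the same lemma for $Y,Y',e,\dots,e$ gives $YY'^*\in V_\theta$. Taking for $Y$ the source projection of $Y'$ we get $Y'^*\in V_\theta$. This proves (1).

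By (2), the trace preserving conditional expectation $F$ onto $\D''$ is the orthogonal projection onto $\bigoplus_\theta\overline{V_\theta}$. Given $g\in\theta$, choose a projection $e\in V_\theta$ such that $e(g)$ is the unit of $\{Y(g):Y\in V_\theta\}$. Then $eV_\theta$ is finite dimensional, and $(1-e)V_\theta$ is orthogonal both to it and to $M_q\otimes g$. So $F$ maps $M_q\otimes g$ into $eV_\theta$. As $F$ is contractive and fixes $\D$, we get (3).
\end{proof}

Order each type lexicographically by the increasing enumerations of the supports of its elements, and denote this order by $\prec$.

\begin{lemma}\label{orthogonal}
If $Y$ is a minimal projection of $V_\theta(\D)$, then $Y(g)Y(g')=0$ for $g\neq g'$.
\end{lemma}
\begin{proof}
Suppose that $g\prec g'$ and $Y(g)Y(g')\neq0$. Put $z=\sum_{g_1}Y(g_1)\otimes g_1$, and take $c$ in a column far from a closed set containing all the supports involved. By Lemma \ref{free}, the coefficient of $zcz$ at $g_1cg_2$ is $Y(g_1)Y(g_2)$. Let $\Theta$ be the type of $gcg'$. An isomorphism sending $gcg'$ to $g_1cg_2$ fixes $c$, the last letter from $C$ in both supports. By Lemma \ref{free} it sends $g$ to $g_1$ and $g'$ to $g_2$, so $g_1\prec g_2$.

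Let $W=\widehat{zcz}|\Theta$. By Lemma \ref{structure} we have $(WW^*)[g]\in\D$. So the function
$$Y'(g_1)=\sum\{Y(g_1)Y(g_2)Y(g_1):g_1cg_2\in\Theta\}$$
belongs to $V_\theta(\D)$. It is nonzero and $Y'=YY'Y$, so it is a nonzero multiple of $Y$. But it vanishes at the $\prec$-greatest $g_1$ with $Y(g_1)\neq0$, a contradiction.
\end{proof}

\begin{proposition}\label{over-B}
For every family $(y_\alpha)_{\alpha<\omega_1}$ in $M_q\otimes\A$, some $y_\alpha$ belongs to the algebra $\D_\alpha$ generated by $1\otimes\B$ and $\{y_\beta:\beta\neq\alpha\}$.
\end{proposition}
\begin{proof}
Suppose not. Let $\D$ be generated by $1\otimes\B$ and the whole family. The finite dimensional algebra $\mathcal F=\D\cap(M_q\otimes1)$ lies in $\D_\alpha$ for all but countably many $\alpha$, and we consider only such $\alpha$. Apply Lemmas \ref{structure} and \ref{orthogonal} to the algebra generated by $1\otimes\B$ and $y_\alpha$. They give an element
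$$z_\alpha=\sum_{s=1}^{J}p_{\alpha,s}\otimes g_{\alpha,s}\notin\D_\alpha$$
of that algebra, where the $p_{\alpha,s}$ are orthogonal projections and the $g_{\alpha,s}\neq1$ are distinct elements of one type.

Pass to uncountably many $\alpha$ for which $J$ and the type are the same and $\dist(z_\alpha,\D_\alpha)>\varepsilon$ for a fixed $\varepsilon>0$. We may also assume, for each $s$ and $j$, that the $j$-th letters $\xi_\alpha$ of the sets $\supp(g_{\alpha,s})$ are either all equal or pairwise distinct elements of $S$. In the second case, in any infinite subfamily, all but at most $n_0$ of the letters $\xi_\alpha$ lie in the closure of $n_0$ others. So there is $r\geq1$ such that every infinite subfamily contains distinct $\alpha_0,\dots,\alpha_r$ with
\begin{equation}\label{generated}
\supp(g_{\alpha_0,s})\subseteq\cl\Big(\bigcup_{1\leq i\leq r}\supp(g_{\alpha_i,s})\Big)\qquad\text{for all }s.
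\end{equation}
Given $\eta>0$, choose them so that moreover all $p_{\alpha_i,s}$ are within $\eta$ of $p_s=p_{\alpha_0,s}$. Below, the constants in $O(\eta)$ depend only on $J$ and $r$.

Take $c_0<\dots<c_{r-1}$ in distinct far columns and put
$$w=z_{\alpha_1}c_1z_{\alpha_2}\cdots c_{r-1}z_{\alpha_r}\in\D_{\alpha_0},\qquad w'=z_{\alpha_0}c_0w\in\D,$$
$$W_s=g_{\alpha_1,s}c_1g_{\alpha_2,s}\cdots c_{r-1}g_{\alpha_r,s},\qquad W_s'=g_{\alpha_0,s}c_0W_s.$$
By Lemma \ref{free}, the coefficient of $w$ at $W_s$ and that of $w'$ at $W_s'$ are $p_s+O(\eta)$. The other coefficients are $O(\eta)$, and at most $J^{r+1}$ of them are nonzero. By the same lemma and \eqref{generated}, $g_{\alpha_0,s}\in G_{\supp(W_s)}$.

Partition $\{1,\dots,J\}$ according to the type of $W_s'$. Let $I$ be a class and $s_0\in I$. Apply Lemma \ref{structure}(2) to $w'$, the type of $W_{s_0}'$ and $h=1$. This gives an element
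$$T_I=\sum_{s\in I}p_s\otimes1+O(\eta)\in\mathcal F\subseteq\D_{\alpha_0}.$$
For $s\in I$ the isomorphism sending $W_{s_0}'$ to $W_s'$ fixes all $c_i$. So it sends $W_{s_0}$ to $W_s$ and $g_{\alpha_0,s_0}$ to $g_{\alpha_0,s}$. Apply Lemma \ref{structure}(2) in $\D_{\alpha_0}$ to $w$, the type of $W_{s_0}$ and $h=g_{\alpha_0,s_0}$. This gives $u_I\in\D_{\alpha_0}$ with
$$T_Iu_I=\sum_{s\in I}p_s\otimes g_{\alpha_0,s}+O(\eta).$$
Summing over the classes we get $\dist(z_{\alpha_0},\D_{\alpha_0})=O(\eta)$, a contradiction for small $\eta$.
\end{proof}

\subsection{The limit of an uncountable family}

Now fix self-adjoint contractions $(f_\alpha)_{\alpha<\omega_1}$ in $\A$, and let $\D$ be the algebra which they generate. For a finite rank operator $T=\sum_i\langle\,\cdot\,,b_i\rangle a_i$ on $\ell_2(G)$ with $a_i,b_i\in\A$, and for $t\in G$, put
$$\Psi_T(t)=\sum_ia_itb_i^*.$$
Let $\T$ be the set of such $T$ for which $\Psi_T(t)\in\D$ for all $t\in G_C$. It is a self-adjoint linear space, invariant under multiplication by $\D$. By Lemma \ref{null},
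\begin{equation}\label{multiply}
\Psi_T(t\bar c_m)\Psi_{T'}(\bar c_m^{-1})\to\Psi_{TT'}(t)\quad\text{weakly}.
\end{equation}
So $\T$ is a $*$-algebra of finite rank operators, and it contains the range projections of its elements. The closure $\I$ of $\{\Psi_T(1):T\in\T\}$ is an ideal of $\D$. Our aim is to show that this ideal is big.

For each $\alpha$ choose increasing closed sets $Q_\alpha^k\supseteq C_k$ and self-adjoint $x_\alpha^k\in\C[G_{Q_\alpha^k}]$ with coefficients in $\mathbb Q(i)$ such that $\|f_\alpha-x_\alpha^k\|<2^{-k}$. Choose uncountable sets $\Omega_1\supseteq\Omega_2\supseteq\dots$ of indices such that for each $k$
\begin{itemize}
\item $(Q_\alpha^k)_{\alpha\in\Omega_k}$ is a $\Delta$-system with root $R_k$, and $Q_\alpha^k\setminus R_k\subseteq S$,
\item the increasing bijections between these sets are isomorphisms, fix $R_k$ pointwise, and match the sets $Q_\alpha^j$ and the elements $x_\alpha^j$ for $j\leq k$.
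\end{itemize}
Let $H=\bigcup_kR_k$ and $E=E_H$. After removing countably many indices we have $Q_\alpha^k\cap H=R_k$ for $\alpha\in\Omega_k$.

Identify the groups $G_{Q_\alpha^k}$, for $\alpha\in\Omega_k$, with one group $K_k$. Let $\iota_\alpha:K_k\to G$ be the corresponding embeddings. The union $K=\bigcup_kK_k$ contains $G_H$ as a malnormal subgroup. Letters, lengths and supports make sense in $K$, and we write $E$ also for the expectation of $C^*_r(K)$ onto $\A_H$. The elements $x^k=\iota_\alpha^{-1}(x_\alpha^k)$ converge to a self-adjoint $f\in C^*_r(K)$.

Lemma \ref{double} and malnormality show two things about $g\in K_k\setminus G_H$. First, $G_HgG_H$ has only finitely many shortest elements. Second, if $a,a'\in G_H$ and $aga'\in K_k$, then $a,a'\in G_{R_k}$.

Let $\E(\D)$ be the set of $x\in C^*_r(K)$ such that for every $\eta>0$ there are $k$ and $x'\in\C[K_k]$ with
$$\|x-x'\|<\eta\quad\text{and}\quad\dist(\iota_\alpha(x'),\D)<\eta\ \text{ for all }\alpha\in\Omega_k.$$
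Define $\E(\I)$ in the same way. Then $\E(\D)$ is a C*-algebra containing $f$ and $\D\cap\A_H$, and $\E(\I)$ is an ideal of it containing $\I\cap\A_H$. By Lemma \ref{null}, $\iota_\alpha(x')\to E(x')$ weakly along any sequence of distinct $\alpha\in\Omega_k$. Hence
\begin{equation}\label{expectation}
E(\E(\D))\subseteq\D,\qquad E(\E(\I))\subseteq\I.
\end{equation}

For $x\in C^*_r(K)$ and $g\in K\setminus G_H$ let $T_g=T_g(x)$ be the operator on $\ell_2(G_H)$ with the matrix $(\hat x(aga'^{-1}))_{a,a'}$. Its singular values depend only on the double coset of $g$. The sum of $\|T_g\|_2^2$ over the double cosets is $\|x-E(x)\|_{\ell_2}^2$. For $\xi\in\C[G_H]$ we have $T_g\xi=E(x\xi g^{-1})$, and $E(g\xi^*\xi g^{-1})=\|\xi\|_{\ell_2}^21$ by malnormality. So $T_g$ maps $\ell_2(G_H)$ into $\A_H$ with norm at most $\|x\|$. Hence $\Psi$ extends by continuity to the operators $T_gXT_{g'}^*$ with $X$ of trace class, and
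\begin{equation}\label{trace}
\|\Psi_{T_gXT_{g'}^*}(t)\|\leq\|x\|^2\|X\|_1.
\end{equation}

\begin{lemma}\label{signal}
Suppose that $x\in\E(\D)$ is nonzero and $E(x)=0$. Let $w$ maximize $\|T_w\|$. Then there is a projection in $\T$ whose range lies in $\A_H$ and contains the top eigenspace of $T_wT_w^*$.
\end{lemma}
\begin{proof}
We may assume that $\|T_w\|=1$ and that $w$ is a geodesic word for a shortest element of its double coset. Put $P=\supp(w)$ and $R_0=P\cap H$. Fix an odd $N>\max(n_0,2|P|+3)$.

For a tuple $\vec g\in(K\setminus G_H)^N$ let $U_{\vec g}=T_{g_1}T_{g_2}^*T_{g_3}\cdots$ be the alternating product along $u^2$, and let $V_{\vec g}$ be the one along $v^2$. They are compact contractions. The alternating product along a pattern $\pi$ is
$$M_{\vec g}=U_{\vec g}^{m_1/2}V_{\vec g}^{m_2/2}U_{\vec g}^{m_3/2}\cdots.$$
Call $\vec g$ and $\vec g\,'$ equivalent if $g_i'=ag_ia'$ for some $a,a'\in G_H$ and all $i$. Call $\vec g$ anchored if some $g_i$ is shortest in its double coset. Each equivalence class has only finitely many anchored members.

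Consider the amalgam of $N$ copies of $K$ over $G_H$, with $g_i$ placed in the $i$-th copy. Two tuples are equivalent exactly when their alternating products along $u^2$, or along $\pi$, lie in the same double coset of $G_H$. Indeed, in that case $g_i'=a_ig_ia_i'$ for unique $a_i,a_i'$. As $N$ is odd, both $g_ig_{i+1}^{-1}$ and $g_i^{-1}g_{i+1}$ occur along $u^2$, and this forces $a_i'=a_{i+1}'$ and $a_i=a_{i+1}$.

The entries of $U_{\vec g}$ are the Fourier coefficients, on this double coset, of the alternating product of the copies of $x$ along $u^2$. Therefore:
\begin{enumerate}
\item[($*$)] $\|U_{\vec g}\|_2$ is a square summable function of the class of $\vec g$. As an element of $\ell_2$, this function depends continuously on $x\in\ker E$.
\end{enumerate}
For a set $\J$ of pairwise inequivalent tuples put
$$\sigma(x,\J,\pi,t)=\sum_{\vec g\in\J}\Psi_{M_{\vec g}}(t).$$
By \eqref{trace} the terms have norms at most $\|x\|^2\|U_{\vec g}\|_2^2$. For elements near $x$ the same holds up to a constant depending on $L$.

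Let $t\in G_C$. For large $k$ and $\alpha_1<\dots<\alpha_N$ in $\Omega_k$ consider the relator with $P_i=\iota_{\alpha_i}(P)$, $w_i=\iota_{\alpha_i}(w)$, a geodesic word $h$ for $t$, and a pattern $\pi$. It fits the system $(Q_{\alpha_i}^k)_i$. It satisfies (A1) by Lemma \ref{double}. Condition (A2) does not depend on $k$ or on the $\alpha_i$. If it holds we say that $\pi$ suits $t$.

\emph{Step 1. For every large $k$ there is a set $\J_k\ni(w,\dots,w)$ of pairwise inequivalent anchored tuples with the following property. Let $t\in G_{C_k}$ and let $\pi$ suit $t$. Let $x'\in\C[K_k]$ satisfy $E(x')=0$ and $\dist(\iota_\alpha(x'),\D)<\eta$ for $\alpha\in\Omega_k$. Then}
$$\dist\big(\sigma(x',\J_k,\pi,t),\D\big)\leq L\eta(\|x'\|+\eta)^{L-1}.$$

Pass to an uncountable subfamily of $(Q_\alpha^k)_{\alpha\in\Omega_k}$ which lies in $V$. Colour $\alpha_1<\dots<\alpha_N$ by the set of tuples of words $(g_1,\dots,g_N)$ for which some isomorphism of $\cl(\bigcup_i\iota_{\alpha_i}(P))$ onto a closed set sends each $\iota_{\alpha_i}(w)$ to $\iota_{\alpha_i}(g_i)$, letter by letter. This is a finite colouring in $V$, and it does not involve $t$ or $\pi$. By Ramsey's theorem there are, in $V$, uncountably many disjoint infinite sets which are homogeneous with the same colour. From the tuples of this colour which lie in $(K\setminus G_H)^N$ choose one in each equivalence class, including $(w,\dots,w)$. They form $\J_k$.

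These tuples are anchored. To see this, use an $|R_k|$-spread system from a homogeneous set, given by Lemma \ref{spread}, and let $\varphi$ be a copy. If every $P_i\setminus R_0$ had a letter sent into $R_k$, then $\varphi$ would map the closure of these $N$ letters into $R_k$. But this closure has more than $|R_k|$ elements. So $\varphi(P_i)\cap H=\varphi(R_0)$ for some $i$. Then $\varphi(w_i)$ is shortest in its double coset of $G_H$, by Lemma \ref{double}.

Given $t$ and $\pi$, apply Lemmas \ref{spread} and \ref{generic} in each homogeneous set. We get a $2k$-spread system which isolates its relator $e$. The closure of a subset of $S$ has half of its elements in $S$, so $|P_e\cap S|\geq k$. Hence $P_e$ and all sets isomorphic to it begin with $C_k$, and isomorphisms fix the letters of $t$.

Choose infinitely many of these systems so that their closures $Q$ form a $\Delta$-system whose root $Z$ meets each $Q_{\alpha_i}^k$ in $R_k$. For each system form the product
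$$\iota_{\alpha_{\pi(1)}}(x')\,\iota_{\alpha_{\pi(2)}}(x')^*\cdots\iota_{\alpha_{\pi(L)}}(x')^*.$$
It is within the stated distance of $\D$. Its part supported outside $G_Z$ tends weakly to $0$ by Lemma \ref{null}. By Lemma \ref{product} the remaining part comes from the sequences \eqref{match}. Each such sequence arises from exactly one $\vec g\in\J_k$ and exactly one choice of $a_0,\dots,a_L$. Summing over $a_1,\dots,a_{L-1}$ gives the matrix entry of $M_{\vec g}$, computed for $x'$, at $(a_0,a_L)$. It multiplies $a_0ta_L^{-1}$. So the remaining part is $\sigma(x',\J_k,\pi,t)$, which proves Step 1.

\emph{Step 2.} Pass to a subsequence of the $k$'s along which each equivalence class eventually has the same representative in $\J_k$, or eventually has none. Let $\J$ be the set of the eventual representatives. Let $x'\to x$ and $\eta\to0$ in Step 1. By ($*$) and \eqref{trace} we get $\sigma(x,\J,\pi,t)\in\D$ for every $t\in G_C$ and every $\pi$ which suits $t$.

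\emph{Step 3.} For a compact contraction $U$ let $\Pi(U)$ be the orthogonal projection onto the span of its eigenvectors with unimodular eigenvalues. It has finite rank and commutes with $U$, and $U^m(1-\Pi(U))\to0$. By ($*$), only finitely many $\vec g\in\J$ have $\|U_{\vec g}\|=1$.

Let $k\geq2$. Consider the even $m$ for which, for all these $\vec g$, the operator $U_{\vec g}^{m/2}$ is within $k^{-2}$ of $\Pi(U_{\vec g})$ and $V_{\vec g}^{m/2}$ is within $k^{-2}$ of $\Pi(V_{\vec g})$. By recurrence on a finite dimensional torus, this set of integers has bounded gaps. So there is a pattern $\pi_k$ with $2k$ exponents, all from this set and all bigger than $k$. For each $t$, all but finitely many $\pi_k$ suit $t$.

Along these patterns $M_{\vec g}$ tends to $\Pi_{\vec g}=\Pi(U_{\vec g})\wedge\Pi(V_{\vec g})$ for every $\vec g\in\J$, and $\Pi_{\vec g}=0$ if $\|U_{\vec g}\|<1$. More precisely, $M_{\vec g}=U_{\vec g}X_kV_{\vec g}$ with $X_k$ convergent in norm. So $\Psi_{M_{\vec g}}(t)\to\Psi_{\Pi_{\vec g}}(t)$ by \eqref{trace}. By dominated convergence and Step 2, the finite sum $\sum_{\vec g\in\J}\Pi_{\vec g}$ belongs to $\T$. Its range lies in $\A_H$. The summand for $(w,\dots,w)$ is the top eigenprojection of $T_wT_w^*$. So the range projection of the sum is as required.
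\end{proof}

\begin{lemma}\label{exhaust}
If $f^\circ=f-E(f)$, then $E((f^\circ)^2)\in\I$.
\end{lemma}
\begin{proof}
By \eqref{expectation} we have $f^\circ\in\E(\D)$. Let $(e_n)$ be an increasing approximate unit of the separable algebra $\I\cap\A_H$, and let the projection $z$ be its strong limit. We claim that $zf^\circ=f^\circ$.

Otherwise $r=\|(1-z)T_g(f^\circ)\|>0$ for some $g$. Apply Lemma \ref{signal} to $x=(1-e_n)f^\circ$, for which $T_g(x)=(1-e_n)T_g(f^\circ)$. We get $w$, a projection $p\in\T$ with range in $\A_H$, and a unit vector $\xi$ in that range with $\|T_w(x)^*\xi\|\geq r$. As $\Psi_p(1)\in\I\cap\A_H$, we have $z\xi=\xi$. Therefore
$$r\leq\|T_w(f^\circ)^*(z-e_n)\xi\|\leq\|(z-e_n)f^\circ\|_{\ell_2}.$$
The right side tends to $0$. This contradiction proves the claim.

If $x'\in\C[K]$ and $E(x')=0$, then by malnormality $E(x'ax')$ depends on only finitely many Fourier coefficients of $a\in\A_H''$. Approximating $f^\circ$ by such $x'$, we see that $E(f^\circ e_nf^\circ)$ tends in norm to $E(f^\circ zf^\circ)=E((f^\circ)^2)$. Each $E(f^\circ e_nf^\circ)$ lies in $\I$ by \eqref{expectation}.
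\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Suppose that in $V$ there is a join-semilattice of infinite cardinality $\lambda$ and finite breadth whose principal ideals are finite. Then in the extension of $V$ by one Cohen real there is a group $G$ such that $\A=C^*_r(G)$
\begin{enumerate}
\item has density $\lambda$, is simple and exact, and has a unique tracial state,
\item has no uncountable irredundant set.
\end{enumerate}
\end{theorem}
\begin{proof}
The group $G$ has cardinality $\lambda$. It is a directed union of hyperbolic groups, so it is exact. By Lemma \ref{null}, $\tau(x)1$ lies in the closed convex hull of the unitary conjugates of each $x\in\A$. This gives (1).

Suppose that (2) fails. By Proposition 3.2 of \cite{HK} there is an irredundant family $(f_\alpha)_{\alpha<\omega_1}$ of self-adjoint contractions. Let $\D_\alpha$ be generated by $\{f_\beta:\beta\neq\alpha\}$. We may assume that $\dist(f_\alpha,\D_\alpha)>\varepsilon$ for a fixed $\varepsilon>0$ and all $\alpha$. We use the notation of the last subsection, and put $f_\alpha^\circ=f_\alpha-E(f)$ and $b=E((f^\circ)^2)$.

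Choose $k$ with $18\cdot2^{-k}<\varepsilon/30$. Let $c$ be the constant of Lemma \ref{ghost} for $\iota_\alpha(x^k-E(x^k))$ and $\eta=\varepsilon/30$. It does not depend on $\alpha\in\Omega_k$. By Lemma \ref{exhaust} and functional calculus there is a positive contraction $u\in\I\cap\A_H$ with
$$c\,\|(1-u)b(1-u)\|^{1/2}<\varepsilon/30.$$
As $k'\to\infty$, the elements $E((f_\alpha^\circ)^2)$ for $\alpha\in\Omega_{k'}$ tend to $b$ uniformly. So by Lemma \ref{ghost} there is $k'$ such that
$$\|f_\alpha^\circ(1-u)\|<\varepsilon/10\qquad\text{for all }\alpha\in\Omega_{k'}.$$

Approximate $u$ by $\Psi_T(1)$ with $T\in\T$, and take a projection $p\in\T$ with $T=pTp$. Let $a=(a_1,\dots,a_q)$ be the row formed by an orthonormal basis of the range of $p$. Then $\Psi_p(t)=ata^*$, and $\Psi_T(1)$ lies in the hereditary subalgebra generated by $s=aa^*$. So we can arrange that $\|u(1-v)\|<\varepsilon/10$ for a positive contraction $v$ in the algebra generated by $s$. Since $f_\alpha^\circ$ is self-adjoint of norm at most $2$, we get
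\begin{equation}\label{compress}
\|f_\alpha^\circ-vf_\alpha^\circ v\|\leq2\|f_\alpha^\circ(1-v)\|<\varepsilon\qquad\text{for all }\alpha\in\Omega_{k'}.
\end{equation}

The countably many elements $E(f)$ and $\Psi_p(t)$, for $t\in G_C$, belong to $\D$. So they belong to $\D_\alpha$ for all $\alpha$ in an uncountable set $\Omega\subseteq\Omega_{k'}$. We claim that $sf_\alpha^\circ s\in\D_\alpha$ for some $\alpha\in\Omega$. This is trivial if $p=0$. Otherwise consider, for $\alpha\in\Omega$, the set
$$\D_\alpha^\sharp=\{y\in M_q\otimes\A:\ atyt'a^*\in\D_\alpha\text{ for all }t,t'\in G_C\}.$$
It is a closed self-adjoint subspace containing $1\otimes\B$. It contains $y_\beta=a^*f_\beta^\circ a$ for every $\beta\neq\alpha$. It is also closed under products. Indeed $\tau(a_i^*a_j)=\delta_{ij}$, so by Lemma \ref{null}
$$(aty\bar c_ma^*)(a\bar c_m^{-1}y't'a^*)\to atyy't'a^*\quad\text{weakly}.$$
By Proposition \ref{over-B} there is $\alpha\in\Omega$ with $y_\alpha\in\D_\alpha^\sharp$. Then $sf_\alpha^\circ s=ay_\alpha a^*\in\D_\alpha$, as claimed.

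For this $\alpha$ we have $s\in\D_\alpha$, and so $vf_\alpha^\circ v\in\D_\alpha$. As $E(f)\in\D_\alpha$, the estimate \eqref{compress} gives $\dist(f_\alpha,\D_\alpha)<\varepsilon$. This contradiction proves (2).
\end{proof}

\end{document}
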